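\documentclass[aps,preprint,amsmath,amssymb]{revtex4}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\begin{document}

\title{NON-PERTURBATIVE STUDY OF PERSISTENT CURRENT IN A MULTI-CHANNEL DISORDERED MESOSCOPIC RING}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the persistent current, averaged over electron numbers, in an Anderson ring made of any number of coupled chains. We take the limit of a long ring at a fixed, arbitrary ratio of circumference to mean free path. Evanescent channels and arbitrary correlations of the disorder across the ring are allowed. We prove that the current becomes sample independent, that its period is exactly $\phi_0/2$ (with $\phi_0$ the flux quantum), and that it is a sum of single-channel currents with effective transmission coefficients and flux shifts.

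For ballistic rings we obtain the complete first order effect of the disorder, including interchannel scattering, and the shape of the dip at zero flux. When the disorder is uniform across the ring we obtain the current at all disorder strengths as a single integral. The singularity at $\phi_0/4$ and the component of period $\phi_0$ predicted by Heinrichs for two channels are absent.
\end{abstract}

\maketitle

\section{INTRODUCTION}\label{secI}

A phase coherent ring enclosing a magnetic flux $\phi$ carries an equilibrium current, which elastic scattering does not destroy \cite{BIL}. In a given ring the current has the period $\phi_0=hc/e$, and its sign depends sensitively on the number of electrons $N_e$ \cite{Cheung}. Experiments on arrays of rings measure an average over $N_e$ and show the period $\phi_0/2$ \cite{Levy}. Bouchiat and Montambaux (BM) \cite{BM} found this halving in simulations of multi-channel Anderson rings.

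The average current is understood in two limits. For diffusive rings with many channels, Schmid, von Oppen and Riedel, and Altshuler, Gefen and Imry \cite{AGI} related it to the variance of the number of levels, which they calculated perturbatively. The supersymmetric treatment of Ref.~\cite{Altland} removes the divergence of that theory at small flux. For one channel, the weak disorder limit has been studied at arbitrary circumference in Refs.~\cite{Dorokhov,Kolokolov,Ancliff}. Also for one channel, Gogolin and Prokof'ev \cite{GP} expressed the current through the transmission coefficient, provided the latter varies little over a level spacing, and they anticipated a multi-channel version of their formula. The average at fixed chemical potential, which is a different quantity, is treated in Ref.~\cite{Bary}.

These results leave aside rings with a few coupled channels. Heinrichs \cite{H} (referred to as H below) addressed this case by second order perturbation theory for two chains with identical site energies. He found a disorder correction of period $\phi_0$ which diverges at $\phi_0/4$, and used it to interpret the data of BM.

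Here we treat any number of chains, with independent or correlated site energies, to all orders in the ratio of circumference to mean free path. The main result is the limit law (\ref{limit}) together with the formula (\ref{sum}) for the current. From these we deduce the explicit expressions (\ref{first}), (\ref{dip}) and (\ref{closed}). To our knowledge neither a proof of period halving nor such formulas have been given for an Anderson ring with a finite number of mixed channels.

Three ideas are borrowed. The connection with the number variance is that of Ref.~\cite{AGI}; we prove it for the present model. The replacement of an energy average by an average over independent phases comes from the theory of quantum graphs \cite{graphs}. Diffusion limits for the transfer matrix of a strip were established in Refs.~\cite{BdR,VV}, and with evanescent channels in Ref.~\cite{SV}.

In Sect.~\ref{secII} we define the model and derive an exact expression for the number of levels below a given energy. Its limit for long rings is found in Sect.~\ref{secIII}. The current is calculated in Sects.~\ref{secIVa}--\ref{secIVc} and compared with H in Sect.~\ref{secIVd}. Section~\ref{secV} contains some final remarks.

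\section{MULTI-CHAIN CYLINDRICAL RING MODEL AND EIGENVALUE EQUATION}\label{secII}

We consider spinless non-interacting electrons at zero temperature on $M$ circular chains of $N$ sites. In units of the hopping along the chains, the Hamiltonian $H(\theta)$ is defined by
\begin{equation}\label{model}
(H\psi)_n=-\psi_{n+1}-\psi_{n-1}+(\hat h+N^{-1/2}V_n)\psi_n ,\qquad
\psi_{n+N}=e^{-i\theta}\psi_n ,\qquad \theta=\frac{2\pi\phi}{\phi_0}.
\end{equation}
Here $\psi_n$ has $M$ components. The interchain hopping matrix $\hat h$ is real and symmetric, with \emph{distinct} eigenvalues $h_j$; its eigenvectors define the channels. The $V_n$ are independent, identically distributed, bounded real symmetric matrices of zero mean. Their law does not depend on $N$, so that the ratio of circumference to mean free path stays fixed as $N\to\infty$. In the channel basis we put $w_{jk}=\langle (V_n)_{jk}^2\rangle$.

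For two chains whose site energies have variance $\varepsilon_0^2$ and interchain correlation coefficient $c_{12}$,
\begin{equation}\label{two}
w_{11}=w_{22}=\tfrac12N\varepsilon_0^2(1+c_{12}),\qquad w_{12}=\tfrac12N\varepsilon_0^2(1-c_{12}).
\end{equation}
The usual Anderson model has $c_{12}=0$, and the model of H has $c_{12}=1$.

For $\im z>0$ define $\lambda_j$ by $\lambda_j+\lambda_j^{-1}=h_j-z$ and $|\lambda_j|<1$. The Green function of the infinite clean strip is $g\lambda^{|n-n'|}$, where $\lambda$ and $g=(\lambda-\lambda^{-1})^{-1}=\gamma^2$ are diagonal matrices. At $z=E+i0$ we put $k_j=\arg\lambda_j$. A channel is open if $|E-h_j|<2$. In that case $\lambda_j=e^{ik_j}$, the velocity is $v_j=2\sin k_j$, and $\gamma_j=e^{-i\pi/4}v_j^{-1/2}$. For a closed channel $\lambda_j$ and $g_j$ are real and $|\lambda_j|<1$. The number of open channels is $m$. The clean strip has $\nu(E)=\sum_jk_j/\pi$ states per slice below $E$, and the mean level spacing of the ring is
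\begin{equation}\label{Delta}
\Delta=\frac1{N\nu'(E)}=\frac{\pi}{N\sum_{j\ \rm open}v_j^{-1}} .
\end{equation}

For $0\le\zeta\le1$ and $1\le n,n'\le N$ introduce
\begin{equation}\label{Gz}
G_\zeta(n,n')=\sum_{l=-\infty}^{\infty}\zeta^{|l|}e^{il\theta}\,g\,\lambda^{|n-n'+lN|}.
\end{equation}
Thus $G_1$ is the resolvent of the clean ring, and $G_0$ is that of the clean strip restricted to $N$ slices. Let $\mathbf a(n)=\gamma\lambda^n$, $\mathbf b(n)=\gamma\lambda^{N-n}$ and $Z=e^{i\theta}1_M\oplus e^{-i\theta}1_M$. Summing the terms $l\ne0$ gives
\[
G_\zeta=G_0+(\mathbf a,\mathbf b)\,(1-\zeta Z\lambda^N)^{-1}\zeta Z\,(\mathbf b,\mathbf a)^T .
\]
Let $W=\bigoplus_nN^{-1/2}V_n$, $\mathcal T=W(1-G_0W)^{-1}$ and $F=\det(1-G_0W)$. Then
\begin{equation}\label{detz}
\det(1-G_\zeta W)=F\,\frac{\det(1-\zeta ZS)}{\det(1-\zeta Z\lambda^N)},\qquad
S=\begin{pmatrix}t&r'\\ r&t^T\end{pmatrix},
\end{equation}
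with $t=\lambda^N+\mathbf b^T\mathcal T\mathbf a$, $r=\mathbf a^T\mathcal T\mathbf a$ and $r'=\mathbf b^T\mathcal T\mathbf b$. This $S$ is the scattering matrix of the ring cut open and attached to clean leads, closed channels included. At real energy its open block is unitary, by current conservation.

For the clean ring, $\det(H-z)=\prod_j\lambda_j^{-N}\det(1-Z\lambda^N)$. Setting $\zeta=1$ in (\ref{detz}) therefore gives
\begin{equation}\label{sec}
\det(H-z)=F\,\det(1-ZS)\prod_j\lambda_j^{-N},
\end{equation}
and the eigenvalue equation is $\det(1-ZS)=0$.

To count levels we need the correct branch of the logarithm of (\ref{sec}). If the imaginary part of a matrix $G$ is negative definite and $W$ is Hermitian, then $1-GW$ is invertible. Indeed, $x=GWx$ makes $\langle Wx,GWx\rangle=\langle Wx,x\rangle$ real, so $Wx=0$ and $x=0$. Now $G_\zeta$ is the average of $G_1$ over the flux with a Poisson kernel, so its imaginary part is negative definite. By (\ref{detz}), $ZS$ has no eigenvalue in $[1,\infty)$ when $\im z>0$. The principal logarithm $Y_N=\Tr\Log(1-ZS)$ is thus analytic in the upper half plane, and it vanishes at $z=i\infty$.

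Let $\Theta_N=\im\ln F$, also continued from $i\infty$, and let $\cN(E,\theta)$ be the number of levels below $E$. Taking $z=E+i0$ in (\ref{sec}) we obtain
\begin{equation}\label{count}
\delta\cN(E,\theta)\equiv\cN(E,\theta)-N\nu(E)=-\frac1\pi\bigl[\Theta_N+\im Y_N(\theta)\bigr].
\end{equation}
The first term does not depend on the flux, and $|\im Y_N|\le2\pi M$.

\section{WEAK DISORDER LIMIT OF THE LEVEL COUNTING FUNCTION}\label{secIII}

In this section $E$ lies in a compact interval which contains no band edge $h_j\pm2$ and in which $m\ge1$. All bounds are uniform in this interval, for large $N$.

Let $t_n,r_n,r_n',F_n$ refer to the first $n$ slices. Put $\rho=\lambda r_n'\lambda$, $\tilde t=\lambda t_n$, $u=N^{-1/2}\gamma V_{n+1}\gamma$ and $\tau=u[1-(1+\rho)u]^{-1}$. Before slice $n+1$ is disordered, its Green function is $\gamma(1+\rho)\gamma$. The Dyson equation then gives
\begin{equation}\label{rec}
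\begin{aligned}
r'_{n+1}&=\rho+(1+\rho)\tau(1+\rho), &\qquad t_{n+1}&=\tilde t+(1+\rho)\tau\tilde t,\\
r_{n+1}&=r_n+\tilde t^{\,T}\tau\tilde t, & F_{n+1}&=F_n\det[1-(1+\rho)u],
\end{aligned}
\end{equation}
with $r_0=r_0'=0$, $t_0=1$ and $F_0=1$.

We first control the closed channels. As long as $\rho$ is bounded, $\tau=O(N^{-1/2})$. At each step, an entry of $r'_n$ with a closed index is then contracted by a fixed factor and changed by $O(N^{-1/2})$. Such entries remain $O(N^{-1/2})$. The open block is bounded by unitarity, so $\rho$ is bounded for all $n\le N$ by induction.

The same argument applies to the entries of $t_n$ with a closed row and an open column. Reflection of the segment exchanges $r$ with $r'$ and $t$ with $t^T$, up to bounded factors $\lambda^{\pm1}$. This gives the same bound for the entries of $r_n$ with a closed index, and for those of $t_n$ with an open row and a closed column. The recursion for $t_n$ then bounds its closed block at $n=N$. Hence, in every sample,
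\begin{equation}\label{Sopen}
S=S_{\rm open}\oplus0+O(N^{-1/2}).
\end{equation}

The invertibility argument of Sect.~\ref{secII}, applied to $\gamma(1+\rho)\gamma$, shows that $\Theta_N$ is the sum of the principal values $\im\Tr\Log[1-(1+\rho)u]$. These increments are $O(N^{-1/2})$, and their means, conditioned on the preceding slices, are $O(N^{-1})$. Burkholder's inequality and (\ref{count}) give
\begin{equation}\label{mom}
\langle|\delta\cN(E,\theta)|^q\rangle\le C_q\qquad\text{for every }q\ge1 .
\end{equation}

Next we expand (\ref{rec}) to second order in $u$, denoting open and closed blocks by $o$ and $c$. The small entries of $\rho$ and $\tilde t$ are independent of $V_{n+1}$. They therefore contribute only $O(N^{-3/2})$ to the conditional means and covariances of the increments of the open blocks and of $\Theta$. Dropping these entries leaves
\[
\tau_{oo}=u_{oo}+u_{oo}(1+\rho_{oo})u_{oo}+u_{oc}u_{co}+O(N^{-3/2}).
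\]
The traces of $u_{cc}$ and $u_{cc}^2$ are real and do not affect $\Theta$. Up to $O(N^{-3/2})$, the means and covariances are thus those of a wire with only $m$ channels and the real potential $N^{-1/2}V_{oo}+N^{-1}\langle V_{oc}g_cV_{co}\rangle$.

We label the $2m$ propagating modes by $\alpha=(j,\pm)$, with wavenumbers $q_\alpha=\pm k_j$, and write $\sigma_3=\pm1$ for the direction of motion. We remove the free propagation by setting $t_n=\lambda^n\hat t_n$, $r_n'=\lambda^n\hat r'_n\lambda^n$ and $r_n=\hat r_n$ on the open blocks. The corresponding transfer matrix $\mathsf M$ of the $m$-channel wire is multiplied at slice $n$ by $1-iN^{-1/2}\sigma_3\Xi_n$, where
\begin{equation}\label{Xi}
(\Xi_n)_{\alpha\beta}=\frac{(V_n+N^{-1/2}\langle V_{oc}g_cV_{co}\rangle)_{jk}}{\sqrt{v_jv_k}}\,e^{-i(q_\alpha-q_\beta)n},\qquad \beta=(k,\pm).
\end{equation}

We call an energy $E_0$ \emph{generic} if it is not a band edge, $m\ge1$, and each of the sets $\{\pi,k_1,\dots,k_m\}$ and $\{v_1^{-1},\dots,v_m^{-1}\}$ is rationally independent. All but countably many energies in the bands are generic. Indeed, between band edges the functions $v_j^{-1}=dk_j/dE$ are analytic, and they are linearly independent because of their distinct branch points $h_j+2$.

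Let $E\to E_0$ generic as $N\to\infty$, and group the slices into blocks of length $\ell_N$, with $1\ll\ell_N\ll N$. In the mean and covariance of a block increment all oscillating terms average out. The coefficients in (\ref{rec}) are polynomials in bounded quantities, so the convergence theorem for Markov chains to diffusions applies \cite{StV}, as in Refs.~\cite{BdR,VV,SV}. It gives the joint convergence in law of the open blocks and of $\Theta_N$ to those of
\begin{equation}\label{sde}
d\mathsf M=-i\sigma_3\,dB\circ\mathsf M,\qquad \mathsf M(0)=1,\qquad 0\le x=n/N\le1 .
\end{equation}
Here $B(x)$ is a Hermitian matrix Brownian motion with $B_{j+,k+}=B_{k-,j-}$ and $B_{j+,k-}=B_{k+,j-}$. Apart from these relations, its off-diagonal entries are independent circular complex Brownian motions with
\begin{equation}\label{p}
\langle|B_{\alpha\beta}(x)|^2\rangle=p_{jk}\,x,\qquad p_{jk}=\frac{w_{jk}}{v_jv_k}.
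\end{equation}
They are also independent of the diagonal entries, which have variance $p_{jj}x$ and carry the drift due to the closed channels. The It\^o correction is proportional to $\sum_\beta(\sigma_3)_{\beta\beta}\,p_{jk}=0$, which is why we may write (\ref{sde}) in Stratonovich form. The numbers $p_{jk}$ are the scattering probabilities per turn in the Born approximation. They need not be small.

Now let $E$ be uniformly distributed in an interval which shrinks to $E_0$ and whose length is large compared with $1/N$. By Weyl's criterion and the rational independence of the $v_j^{-1}$, the phases $\xi_j=Nk_j(E)$ become independent and uniform modulo $2\pi$. They become independent of the solution of (\ref{sde}) as well, since the above convergence holds along every sequence $E\to E_0$.

The diagonal part of $B$ can be removed from (\ref{sde}) by multiplying $\mathsf M$ by a diagonal phase matrix. This rotates the off-diagonal noises and shifts the $\xi_j$, and neither operation changes their joint law. \emph{From now on $B$ has zero diagonal, and $\cS$ is the unitary $2m\times2m$ scattering matrix belonging to $\mathsf M(1)$.} By (\ref{Sopen}), the nonzero eigenvalues of $ZS$ converge in law to those of
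\begin{equation}\label{U}
U(\theta)=D\cS,\qquad D={\rm diag}\bigl(e^{i(\xi_j\pm\theta)}\bigr).
\end{equation}
Almost surely $U$ has no eigenvalue $1$. Hence, jointly for finitely many fluxes, in law and by (\ref{mom}) in all moments,
\begin{equation}\label{Nlim}
\pi\,\delta\cN(E,\theta)\longrightarrow-\Theta-\im Y(\theta),\qquad Y(\theta)=\Tr\Log[1-U(\theta)],
\end{equation}
where $(\Theta,\cS)$ is independent of $\xi$.

We shall also need two energies $E,E'$ drawn independently from the interval. Then $N|E-E'|\to\infty$ in probability, and we choose the blocks so that $\ell_N|E-E'|\to\infty$. Since the $v_j$ are distinct, the products of off-diagonal entries of (\ref{Xi}) at $E$ and at $E'$ oscillate within a block. The off-diagonal noises at the two energies are thus independent. In the limit, $\cS$ and $\cS'$ are independent, and $\xi,\xi'$ are independent of each other and of $(\Theta,\cS,\Theta',\cS')$.

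\section{EFFECT OF DISORDER ON THE PERSISTENT CURRENT}\label{secIV}

\subsection{Average over electron numbers}\label{secIVa}

Let $\cE(N_e,\theta)$ be the sum of the lowest $N_e$ levels. The current is $I=-c\,\partial_\phi\cE=-(e/\hbar)\,\partial_\theta\cE$; at a level crossing either one-sided derivative may be used. A bar denotes the average over $N_1<N_e\le N_1+K$ \emph{in a single sample}. We first assume that
\begin{equation}\label{window}
K\to\infty,\qquad K/N\to0,\qquad N_1/N\to\nu(E_0),\qquad E_0\text{ generic}.
\end{equation}

In the gauge where the flux is spread uniformly, $\|\partial_\theta^2H\|\le2/N^2$. Since $\cE$ is the minimum of $\Tr PH$ over projectors $P$ of rank $N_e\le MN$, and since it is periodic,
\begin{equation}\label{concave}
\cE-M\theta^2/N\ \text{ is concave in }\theta,\qquad |\partial_\theta\cE|\le4\pi M/N .
\end{equation}
In particular, giving trapezoidal weights to the ends of the window changes differences of $\bar\cE$ by $O(1/KN)$ only.

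Write $\cN$ and $\cN'$ for the counting functions at fluxes $\theta$ and $\theta'$. A change of flux is a perturbation of rank $2M$, so $|\cN-\cN'|\le2M$. Moreover $\Tr H^l$ is independent of the flux for $l<N$, so $\cN-\cN'$ is orthogonal to all polynomials in $E$ of degree at most $N-2$. Using this for a constant,
\[
\cE(N_e,\theta)-\cE(N_e,\theta')=\int dE\,\bigl[(\cN-N_e)_+-(\cN'-N_e)_+\bigr].
\]
The trapezoidal average of this identity is exactly
\begin{equation}\label{Psi}
\bar\cE(\theta)-\bar\cE(\theta')=\int dE\,[\Psi(\cN)-\Psi(\cN')],\qquad
\Psi(x)=\frac1K\int_{N_1}^{N_1+K}(x-y)_+\,dy .
\end{equation}
We expand $\Psi$ around $N\nu(E)$.

The linear term is $\int dE\,\Psi'(N\nu(E))(\cN-\cN')$. The derivative of $\Psi'(N\nu(E))$ with respect to $E$ has total variation $O(N/K)$. By Jackson's theorem \cite{Jackson}, this function lies within $O(1/KN)$ of a polynomial of degree $N-2$, in the $L^1$ norm on a fixed interval containing the spectrum. The linear term is therefore $O(1/KN)$.

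Because $\|W\|=O(N^{-1/2})$, the remainder vanishes for large $N$ outside any fixed neighbourhood of $E_0$. Inside the neighbourhood, let $d=|\delta\cN|+|\delta\cN'|$, and let $\delta(E)$ be the distance from $N\nu(E)$ to the nearer end of the window. If $d<\delta(E)$, the remainder equals $(\delta\cN^2-\delta\cN'^2)/2K$ when $N\nu(E)$ is in the window, and zero otherwise. If $d\ge\delta(E)$, it differs from this value by at most $2d^2/K$. By (\ref{mom}) the mean of this error is at most $C/K(1+\delta(E)^2)$, whose integral over $E$ is $O(1/KN)$.

The window corresponds to an energy interval of length $K\Delta(1+o(1))$. Consequently, up to an error of mean modulus $o(1/N)$,
\begin{equation}\label{AGI}
\bar\cE(\theta)-\bar\cE(\theta')=\frac\Delta2\,\bigl[\delta\cN(E,\theta)^2-\delta\cN(E,\theta')^2\bigr]_E ,
\end{equation}
where $[\ \cdot\ ]_E$ is the average over this interval.

We now insert (\ref{Nlim}). A common shift of the $\xi_j$ multiplies $U$ by a phase, and $Y=-\sum_{l\ge1}\Tr U^l/l$. Hence $\langle Y\rangle_\xi=0$ and the cross terms with $\Theta$ drop out. Also
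\begin{equation}\label{Phi}
\langle(\im Y)^2\rangle_\xi=\frac12\sum_{l\ge1}\frac{\langle|\Tr U^l|^2\rangle_\xi}{l^2},
\end{equation}
which depends on $\cS$ only. Let $\Phi(\theta)$ be the average of (\ref{Phi}) over $\cS$. The mean of the bracket in (\ref{AGI}) tends to $[\Phi(\theta)-\Phi(\theta')]/\pi^2$. Its variance tends to zero, by the independence at two energies established in Sect.~\ref{secIII}.

It remains to differentiate. The sum $\sum_l|\Tr U^l|^2/l^2$ is a Lipschitz function of $U$, which is smooth wherever the spectrum of $U$ is simple. By H\"ormander's theorem, the law of $\mathsf M(1)$ has a density on the connected Lie group generated by the noise in (\ref{sde}). The discriminant of $U$ is real analytic in $(\xi,\mathsf M)$. For $0<\theta<\pi$ it does not vanish identically, as one sees at $\mathsf M=1$. The spectrum is thus almost surely simple, and $\Phi$ is differentiable on $(0,\pi)$. By the concavity in (\ref{concave}), $\Phi'$ is continuous there, and convergence of the energies implies convergence of their derivatives.

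We have proved the following. \emph{Under the conditions (\ref{window}), for every $0<\theta<\pi$ and all values of the $p_{jk}$,}
\begin{equation}\label{limit}
\frac{\pi^2\hbar}{e\Delta}\,\bar I(\theta)\longrightarrow\cJ(\theta)\equiv-\frac12\Phi'(\theta)\qquad\text{\emph{in probability}.}
\end{equation}

A macroscopic window, $N_1/N\to x_1$ and $(N_1+K)/N\to x_2>x_1$, can be divided into windows of the type (\ref{window}). Almost every filling corresponds to a generic energy, and $NI$ is bounded by (\ref{concave}). Dominated convergence gives
\begin{equation}\label{macro}
K\bar I(\theta)\longrightarrow\frac{e}{\pi^2\hbar}\int_{x_1<\nu(E)<x_2}\cJ_E(\theta)\,dE
\end{equation}
in probability. This holds for \emph{every} macroscopic window, including those which contain band edges or non-generic energies.

\subsection{Reduction to single-channel currents}\label{secIVb}

Give each channel its own flux $\theta_j$ in (\ref{U}). The argument above shows that $\Phi$ is differentiable in these variables at $\theta_j=\theta$, so that $\Phi'=\sum_j\partial\Phi/\partial\theta_j$. Fix $j$, and split $\cS$ and $D$ into a block $1$, formed by the modes $(j,\pm)$, and a block $2$, formed by all the others. Define
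\begin{equation}\label{s}
s_j=\cS_{11}+\cS_{12}(1-D_2\cS_{22})^{-1}D_2\cS_{21}.
\end{equation}
For almost all $\xi$ this is a unitary $2\times2$ matrix. It is the scattering matrix of channel $j$ when the other channels are closed on themselves.

The Schur complement formula gives
\[
Y=\Tr\Log(1-D_2\cS_{22})+\Tr\Log(1-D_1s_j).
\]
To check the branches, replace $D$ by $\zeta D$ with $|\zeta|<1$. All the matrices under the logarithms are then strict contractions, and one may let $\zeta\to1$.

The first term does not contain $\xi_j$ or $\theta_j$, and the second has zero mean over $\xi_j$. Only the mean square of the second term therefore depends on $\theta_j$. Put
\begin{equation}\label{Tchi}
T_j=|(s_j)_{++}|^2,\qquad e^{2i\chi_j}=(s_j)_{++}/(s_j)_{--}.
\end{equation}
Up to a uniformly distributed common phase, $D_1s_j$ has the eigenvalues $e^{\pm i\vartheta}$, where $\cos\vartheta=\sqrt{T_j}\cos(\theta_j+\chi_j)$. As in (\ref{Phi}), the mean square of $\im\Tr\Log(1-D_1s_j)$ over $\xi_j$ is
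\begin{equation}\label{arcsin}
2\sum_{l\ge1}\frac{\cos^2l\vartheta}{l^2}=\frac{\pi^2}{12}+\arcsin^2\bigl[\sqrt{T_j}\cos(\theta_j+\chi_j)\bigr].
\end{equation}
This is a Lipschitz function of $\theta_j$, and all its kinks are concave. Since $\Phi$ is differentiable, the kinks occur with probability zero, and we may differentiate under the average. The result is
\begin{equation}\label{sum}
\cJ(\theta)=\sum_{j=1}^m\bigl\langle J(T_j,\theta+\chi_j)\bigr\rangle,\qquad
J(T,\psi)=\frac{\sqrt T\,\sin\psi\;\arcsin(\sqrt T\cos\psi)}{\sqrt{1-T\cos^2\psi}} .
\end{equation}

The function $J$ is the single-channel current of Ref.~\cite{GP}, averaged over the parity of $N_e$. Equation (\ref{sum}) is exact at any strength of channel mixing, which enters only through the law of $T_j$ and $\chi_j$. Since $|J|\le\pi/2$, we have $|\cJ|\le m\pi/2$. This is the amplitude of the clean sawtooth $\cJ=m(\pi/2-\theta)$, which disorder can therefore never exceed.

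\subsection{Explicit form of the current in ballistic rings}\label{secIVc}

We replace $p_{jk}$ by $\kappa p_{jk}$ and let $\kappa\to0$, at fixed $0<\theta<\pi$. By (\ref{sde}), $\cS=1-i\sqrt\kappa\,X+O(\kappa)$ in every moment, where $X$ is distributed as $B(1)$. A Taylor expansion of (\ref{sum}) is not sufficient. With probability of order $\kappa$, the matrix (\ref{s}) is resonant and far from unity.

Write $s=s_j=e^{i\beta}(x_0+i\mathbf x\cdot\boldsymbol\sigma)$, with $x_0^2+\mathbf x^2=1$ and $\boldsymbol\sigma$ the Pauli matrices. Then
\begin{equation}\label{Jx}
J=-\tfrac12\,\partial_\theta\arcsin^2(x_0\cos\theta-x_3\sin\theta),
\end{equation}
where the derivative is taken at fixed $s$. Define
\[
\cR(s)=J-\Bigl(\frac\pi2-\theta\Bigr)+\frac12\im(s_{++}-s_{--}).
\]
This function is bounded, and its last term equals $x_3\cos\beta$. Expanding (\ref{Jx}) near $s=1$,
\begin{equation}\label{R}
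\cR(s)=-\tfrac12f(\theta)\,|s_{+-}|^2+O(\|s-1\|^3),\qquad
f(\theta)=\cot\theta+\frac{\pi/2-\theta}{\sin^2\theta}.
\end{equation}

Let $y$ be the common phase of the $\xi_k$ with $k\ne j$, so that $D_2=e^{iy}D_2^0$. The matrix (\ref{s}) is bounded and analytic in $e^{iy}$ inside the unit disc, and hence $\langle s\rangle_y=\cS_{11}$. This has two consequences.

First, both diagonal entries of $\cS_{11}$ equal $\hat t_{jj}$. The last term in $\cR$ thus has zero mean, and $\langle J\rangle=\pi/2-\theta+\langle\cR\rangle$.

Second, unitarity gives $\langle\|s-1\|^2\rangle_y=4-2\operatorname{Re}\Tr\cS_{11}\le\|\cS-1\|^2$ in the Hilbert--Schmidt norm. Therefore $\kappa^{-1}\langle\cR\rangle_y$ is uniformly integrable. It suffices to find its limit for fixed $D_2^0$ with distinct entries, and for a fixed noise with $\kappa^{-1/2}(\cS-1)\to-iX$. The latter convergence holds almost surely along subsequences.

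For small $\kappa$ the matrix $D_2^0\cS_{22}$ then has simple, separated eigenvalues $\mu_\alpha$, one for each mode $\alpha$ of block 2. Its eigenvectors tend to the basis vectors. With $u_\alpha=(X_{j+,\alpha},X_{j-,\alpha})^T$, its spectral decomposition gives
\begin{equation}\label{poles}
s-\cS_{11}=-\kappa\sum_\alpha\bigl(u_\alpha u_\alpha^\dagger+o(1)\bigr)\frac{e^{iy}\mu_\alpha}{1-e^{iy}\mu_\alpha},\qquad
1-|\mu_\alpha|^2=\kappa\bigl(|u_\alpha|^2+o(1)\bigr).
\end{equation}
The second relation follows from the unitarity of $\cS$. Unitarity also shows that the term $\alpha$ has mean square $O(1-|\mu_\alpha|^2)$ over $y$. Modes with $u_\alpha=0$ thus contribute $o(\kappa)$ and can be ignored.

Fix a large number $\Lambda$. The values of $y$ farther than $\Lambda\kappa$ from all the resonances $y=-\arg\mu_\alpha$ contribute $O(\kappa/\Lambda)$ to the mean square of (\ref{poles}). By (\ref{R}) and the Schwarz inequality, their contribution to $\langle\cR\rangle_y$ is
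\[
-\tfrac12\kappa f(\theta)|X_{j+,j-}|^2+O(\kappa\Lambda^{-1/2})+o(\kappa).
\]

Near a resonance we put $y+\arg\mu_\alpha=-\frac12\kappa|u_\alpha|^2\cot\omega$, with $0<\omega<\pi$. We also write $u_\alpha u_\alpha^\dagger=\frac12|u_\alpha|^2(1+\mathbf n\cdot\boldsymbol\sigma)$; almost surely $|n_3|<1$. Then
\[
s\to e^{i\omega}(\cos\omega+i\sin\omega\;\mathbf n\cdot\boldsymbol\sigma),\qquad
\frac{dy}{2\pi}=\frac{\kappa|u_\alpha|^2}{4\pi}\frac{d\omega}{\sin^2\omega}.
\]
The last term in $\cR$ becomes $n_3\sin\omega\cos\omega$, whose principal value integral vanishes. Letting first $\kappa\to0$, by bounded convergence, and then $\Lambda\to\infty$, we find that the resonance contributes $-\kappa|u_\alpha|^2\,\partial_\theta A/8\pi$, where
\begin{equation}\label{A}
A={\rm P}\!\int_0^\pi\frac{d\omega}{\sin^2\omega}\Bigl[\arcsin^2(\cos\theta\cos\omega-n_3\sin\theta\sin\omega)-\arcsin^2(\cos\theta)\Bigr].
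\end{equation}

To evaluate $A$, write the first argument as $\varrho\cos(\omega+\psi)$. Here $\varrho\cos\psi=\cos\theta$ and $1-\varrho^2=(1-n_3^2)\sin^2\theta$. We use the two identities
\[
\arcsin^2a=-\int_0^1\frac{\ln(1-a^2x^2)}{x\sqrt{1-x^2}}\,dx ,
\]
\[
{\rm P}\!\int_0^\pi\frac{d\omega}{\sin^2\omega}\ln\frac{1-a^2\cos^2(\omega+\psi)}{1-a^2\cos^2\psi}
=2\pi\Bigl[\frac{\sqrt{1-a^2}}{1-a^2\cos^2\psi}-1\Bigr].
\]
The first is checked by expanding in $a$. The second follows from the Fourier series of the logarithm and from $\int_0^\pi d\omega\,\sin^2l\omega/\sin^2\omega=\pi l$. They give
\[
A=-2\pi\int_0^1\Bigl[\frac{\sqrt{1-\varrho^2x^2}}{1-x^2\cos^2\theta}-1\Bigr]\frac{dx}{x\sqrt{1-x^2}} .
\]
Cut the integral off at $x=\epsilon$, and substitute $b^2=(1-\varrho^2x^2)/(1-x^2)$ in its first term. That term becomes
\[
\int^\infty\frac{(1-n_3^2)\,b^2\,db}{(b^2-1)(b^2-n_3^2)} .
\]
It depends on $\theta$ only through the lower limit, at which $b^2-1\simeq\epsilon^2(1-n_3^2)\sin^2\theta$. Hence $A=2\pi\ln\sin\theta+C(n_3)$, and each resonance contributes $-\frac14\kappa|u_\alpha|^2\cot\theta$.

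Finally, $\langle|X_{j+,j-}|^2\rangle=p_{jj}$ and $\sum_\alpha\langle|u_\alpha|^2\rangle=4\sum_{k\ne j}p_{jk}$. Absorbing $\kappa$ again into $p_{jk}$, we obtain \emph{for any number of channels and any $0<\theta<\pi$}
\begin{equation}\label{first}
\cJ(\theta)=m\Bigl(\frac\pi2-\theta\Bigr)-\frac12\Bigl(\cot\theta+\frac{\pi/2-\theta}{\sin^2\theta}\Bigr)\sum_jp_{jj}-\cot\theta\sum_{j\ne k}p_{jk}+o(p).
\end{equation}
The sums run over open channels, and the last one is over ordered pairs.

The divergences at $\theta=0$ and $\pi$ are removed by (\ref{sum}). Assume that all $p_{jj}>0$. The inverse matrix in (\ref{s}) is bounded in probability, uniformly in $\theta$, so that $s_j=\cS_{11}+O(\kappa)$ in probability. It follows that $\chi_j=O(\kappa)$ and $1-T_j=\kappa|X_{j+,j-}|^2+o(\kappa)$. Hence
\[
J-\Bigl(\frac\pi2-\theta\Bigr)\frac{\sin\theta}{\sqrt{\sin^2\theta+\kappa|X_{j+,j-}|^2}}\longrightarrow0
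\]
in probability, uniformly in $\theta$. Since $J$ is bounded and $|X_{j+,j-}|^2$ is exponentially distributed, we find, \emph{uniformly for $0<\theta<\pi$},
\begin{equation}\label{dip}
\cJ(\theta)=\Bigl(\frac\pi2-\theta\Bigr)\sum_{j=1}^m\mathcal D\Bigl(\frac{\sin\theta}{\sqrt{p_{jj}}}\Bigr)+o(1),\qquad
\mathcal D(x)=\sqrt\pi\,x\,e^{x^2}{\rm erfc}\,x .
\end{equation}
Each jump of the sawtooth is thus rounded over the flux scales $\phi_0\sqrt{p_{jj}}/2\pi$.

\subsection{Periodicity of the current and the two-channel ring}\label{secIVd}

Replacing $\theta$ by $\theta+\pi$ in (\ref{U}) is the same as shifting all the $\xi_j$ by $\pi$. Moreover $\Phi$ is even, because $H(-\theta)$ is the complex conjugate of $H(\theta)$. At every disorder strength we therefore have
\begin{equation}\label{period}
\cJ(\theta+\pi)=\cJ(\theta),\qquad \cJ(\pi-\theta)=-\cJ(\theta).
\end{equation}
The limiting current has the period $\phi_0/2$, and it passes continuously through zero at $\phi_0/4$. By (\ref{limit}) and (\ref{macro}), the average over electron numbers alone produces this halving, without any average over the disorder.

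For two open channels, (\ref{two}) and (\ref{first}) give
\begin{equation}\label{twofirst}
\cJ=\pi-2\theta-N\varepsilon_0^2\Bigl[\frac{1+c_{12}}4\Bigl(\frac1{v_1^2}+\frac1{v_2^2}\Bigr)f(\theta)+\frac{1-c_{12}}{v_1v_2}\cot\theta\Bigr]+o(N\varepsilon_0^2).
\end{equation}
The first order correction is analytic at $\phi_0/4$ and vanishes there, for every $c_{12}$.

When $p_{jk}=0$ for $j\ne k$, as in the model of H, the current can be found at all disorder strengths. In this case $s_j=\cS_{11}$ and $\chi_j=0$. Equation (\ref{sde}) splits into single-channel equations, in which $u=1/T_j$ diffuses with the generator $p\,\partial_u\,u(u-1)\partial_u$, where $p=p_{jj}$. The moments of $T$ for this diffusion are known \cite{moments}:
\[
\langle T^l\rangle=\int_0^\infty dy\;2y\tanh\pi y\;\frac{|\Gamma(l-\frac12+iy)|^2}{\Gamma(l)^2}\,e^{-p(y^2+1/4)},\qquad l\ge1 .
\]
We insert them into (\ref{arcsin}), using $\arcsin^2a=\sum_{l\ge1}(2a)^{2l}\,\Gamma(l)^2/[2(2l)!]$, and differentiate with respect to $\eta=\pi/2-\theta$. All terms have the same sign, so sum and integral may be interchanged. The series which appears is
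\[
\sum_{l\ge1}\frac{(2\sin\eta)^{2l-1}}{(2l-1)!}\,|\Gamma(l-\tfrac12+iy)|^2
=\frac{2\pi\sin\eta}{\cosh\pi y}\;{}_2F_1(\tfrac12+iy,\tfrac12-iy;\tfrac32;\sin^2\eta)
=\frac{\pi\sinh2\eta y}{y\cosh\pi y}.
\]
Thus $\cJ=\sum_j\cJ_1(\theta;p_{jj})$, with
\begin{equation}\label{closed}
\cJ_1(\theta;p)=\pi\sin\theta\int_0^\infty dy\;\frac{\sinh\pi y\;\sinh(\pi-2\theta)y}{\cosh^2\pi y}\;e^{-p(y^2+1/4)},\qquad0<\theta<\pi .
\end{equation}
Closely related integrals occur in the single-channel literature \cite{Dorokhov,Kolokolov,Ancliff}, and we claim no priority for the case $M=1$.

For $0<\phi<\phi_0/4$ the current (\ref{closed}) is paramagnetic at every $p$, and it decreases strictly with $p$. In the localized regime it is asymptotic to $\frac14\pi^{5/2}(\pi-2\theta)\sin\theta\;p^{-3/2}e^{-p/4}$. At $p=0$ it equals $\pi/2-\theta$, and $\partial_p\cJ_1=-\frac14\sin\theta\,(1+\partial_\theta^2)(\cJ_1/\sin\theta)$. Its first order term is therefore $-pf(\theta)/2$, in agreement with (\ref{first}).

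The situation emphasized in H has a filled lower band and an upper band near half filling, so that $m=1$ and $v\simeq2$. The current is then $(ev_F/\pi L)\,\cJ_1(\theta;N\varepsilon_0^2/4)$, where $L$ is the circumference \cite{half}. To first order this reproduces the factor $1-N\varepsilon_0^2/(8\sin^2\theta)$ in Eq.~(50) of H, together with a further term proportional to $\cot\theta$.

On the other hand, (\ref{period})--(\ref{closed}) contradict the term of period $\phi_0$, divergent at $\phi_0/4$, in Eq.~(51) of H. The origin of the discrepancy can be seen without taking any limit. For $c_{12}=1$ the Hamiltonian is the direct sum of two one-dimensional rings, and the secular equation (24) of H is accordingly a product. Each level is a zero of \emph{one} factor, and it is analytic in $\theta$ on $(0,\pi)$. The expansion in H imposes instead a single condition on the sum of the two traces, which is not equivalent.

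Concerning the simulations of BM, as described in H, our results account for three features. The period is $\phi_0/2$. The amplitude of the sawtooth does not grow with the number of channels, since by (\ref{Delta}) $m\Delta$ depends only on the harmonic mean of the velocities. The dip at $\phi=0$ and its image at $\phi_0/2$ are due to backscattering within each channel, as H proposed, and (\ref{dip}) gives their shape. Singular structure near $\phi_0/4$, however, is not a first order effect of the disorder in the limit (\ref{macro}).

\section{CONCLUDING REMARKS}\label{secV}

Equations (\ref{limit}) and (\ref{sum}) determine the averaged current of an Anderson ring from the ballistic to the localized regime, without assuming many channels or isotropic scattering between them. The disorder enters only through the probabilities $p_{jk}$ of the open channels. For independent site energies and nearest-neighbour interchain hopping with free edges,
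\[
w_{jk}=\frac{N\varepsilon_0^2}{M+1}\Bigl(1+\tfrac12\delta_{jk}+\tfrac12\delta_{j+k,M+1}\Bigr).
\]
For comparable velocities, the interchannel term in (\ref{first}) then exceeds the single-channel term by a factor of order $m$ at fixed flux. This term is missed entirely when the chains have identical site energies.

The results concern the limit $N\to\infty$ at fixed $M$, with bounded disorder and non-degenerate transverse modes. We have not estimated the rate of convergence, so structure in simulations at finite $N$ and $K$ is not excluded. With channel mixing of arbitrary strength, (\ref{sum}) remains an average over the diffusion (\ref{sde}), which we have evaluated explicitly only in the ballistic regime. Whether the current is paramagnetic throughout $0<\phi<\phi_0/4$ in that general case is left open.

\begin{thebibliography}{99}
\bibitem{half} The band centre $k=\pi/2$ itself is not generic. The statement applies to generic energies arbitrarily close to it and, through (\ref{macro}), to narrow macroscopic windows containing it.
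\end{thebibliography}

\end{document}
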